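\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\title{Bispectrality of relativistic $AG_2$ and other generalised Macdonald--Ruijsenaars systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct bispectral wave functions, one of them self-dual, for two relativistic deformations of the $AG_2$ Calogero--Moser--Sutherland system with an arbitrary complex coupling. At positive integer coupling they are Baker--Akhiezer functions, and the limit $q\to1$ gives the bispectrality theorem of Feigin and Vrabec. The construction works for the restrictions of Macdonald operators of any root system to regular parabolic strata. In this generality we find a necessary and sufficient condition for the wave function to be a Baker--Akhiezer function.
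\end{abstract}

\section{Introduction}

Every root system carries an integrable quantum Hamiltonian of Calogero--Moser--Sutherland (CMS) type \cite{OP}. Its relativistic counterpart is a $q$-difference operator, due to Ruijsenaars in type $A$ \cite{R87} and to Macdonald and Koornwinder in general (see \cite{Mac}). These Hamiltonians are bispectral. That is, some function $\psi$ of two sets of variables satisfies
\begin{equation}\label{bisp}
L\psi=\lambda(z)\psi,\qquad D\psi=\mu(x)\psi,
\end{equation}
where the Hamiltonian $L$ acts in $x$ and a difference operator $D$ acts in $z$.

Chalykh proved \eqref{bisp} for the CMS operators in \cite{Ch00}, and for the Macdonald operators with integer couplings in \cite{Ch02}. He used Baker--Akhiezer (BA) functions, which are elementary functions characterised by quasi-invariance conditions \cite{CV}. For non-integer couplings, the relativistic BA function is replaced by the basic Harish-Chandra series. The duality of this series was studied in \cite{vMS,NS}, and Stokman established it for all Macdonald--Koornwinder systems \cite{St}.

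A few configurations other than root systems also admit BA functions. Deformations of types $A$ and $C$ were treated in \cite{Ch00,F05}, and a relativistic deformation of type $A$ in \cite{Ch02}. Feigin and Vrabec \cite{FV22} constructed the BA function and proved \eqref{bisp} for the planar configuration $AG_2$ of Fairley and Feigin, with a positive integer coupling $m$. McWhinnie, Rooke and Vrabec \cite{MRV} then dealt with the configuration $BC(l,1)$, including non-integer multiplicities. The last two works are non-relativistic.

On the relativistic side, Feigin and Silantyev \cite{FS} obtained a large class of commuting difference operators by restricting Macdonald operators to shifted parabolic strata, with examples in the classical types and in type $F_4$. Vrabec \cite{V} used double affine Hecke algebras to find $q$-versions of the two dual operators from \cite{FV22}. We claim no novelty for these operators. Our subject is their eigenfunctions.

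In this paper, we extend the main theorem of \cite{FV22} in four ways (Theorem~\ref{main}).
\begin{itemize}
\item It holds at the relativistic level, for all $0<q<1$. There are two deformations, and in one of them the wave function is symmetric in $x$ and $z$.
\item Bispectrality holds for all $m\in\C$, and we find all $m$ for which the wave function is a BA function.
\item For $\re m\ge0$, we find the poles of the wave function and the complete rings of eigenvalues in \eqref{bisp} among trigonometric polynomials.
\item These statements are instances of Theorems~\ref{duality}, \ref{rings} and \ref{BA}, which concern restrictions of an arbitrary root system.
\end{itemize}
The general theorems assume a regularity condition $(S_1)$ on the stratum. It is automatic if the parabolic subsystem has simply laced components, as it does for $AG_2$. Theorem~\ref{rings} needs one more condition, which holds for $AG_2$ when $\re m\ge0$.

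The main step is Lemma~\ref{key}. It shows that the poles and the quasi-invariance conditions of the wave function can be read off from one explicit infinite product. This replaces the residue computations which were done separately for each configuration in \cite{F05,FV22,MRV}.

We now recall the result of \cite{FV22} in our normalisation. Let $G_2=G_s\sqcup G_l$, where the short and the long roots have squared lengths $2$ and $6$. Then
$$AG_2=G_l\cup G_s\cup2G_s,$$
with multiplicities $m_\gamma=m$, $3m$ and $1$, respectively. The vectors of \cite{FV22} are half of ours. For $m\in\N$, there is a unique function $\psi(z,y)=P(z,y)e^{\IP yz}$ such that $P$ is a polynomial in $z$ with highest term $\prod_{\gamma\in AG_{2,+}}\IP{\gamma/2}{z}^{m_\gamma}$ and
\begin{equation}\label{FVcond}
\psi(z+\tfrac s2\gamma,y)=\psi(z-\tfrac s2\gamma,y)\quad\text{at }\IP\gamma z=0.
\end{equation}
Here $s=1,\dots,m$ for $\gamma\in G_l$, and $s=1,\dots,3m,3m+2$ for $\gamma\in G_s$. This function is an eigenfunction of the $AG_2$ CMS operator in $y$ and of two explicit difference operators $\mathcal D_1,\mathcal D_2$ in $z$.

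The paper is organised as follows. Section~\ref{s2} lists the known results that we use. In Section~\ref{s3}, we construct the wave function of a restricted system and prove its bispectrality. In Section~\ref{s4}, we study its poles, quasi-invariance and termination. Section~\ref{s5} treats $AG_2$, and Section~\ref{s6} the limit $q\to1$. In Section~\ref{s7}, we consider Koornwinder operators and obtain a relativistic BA function of type $BC(l,1)$.

\section{Macdonald operators and Harish-Chandra series}\label{s2}

Fix $0<q<1$. Put $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ for $k\le\infty$, and $T_\mu\phi(x)=\phi(x+\mu)$.

Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$, with simple roots $\alpha_1,\dots,\alpha_n$, Weyl group $W$, weight lattice $P$ and $Q_+=\sum\Z_{\ge0}\alpha_i$. Let $R'=\{\alpha'\colon\alpha\in R\}$, where either $\alpha'=\alpha$ (the twisted case) or $\alpha'$ is $\alpha^\vee$ times a fixed positive constant (the untwisted case). A prime on any object means that $R$ is exchanged with $R'$ and $x$ with $z$. For a $W$-invariant function $m\colon R\to\C$ and $x,z\in V_\C$, put
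\begin{gather*}
X^\nu=q^{\IP\nu x},\quad Z^\mu=q^{\IP\mu z},\quad q_\alpha=q^{\IP\alpha{\alpha'}/2},\quad t_\alpha=q_\alpha^{-m_\alpha},\quad n_\alpha(x)=\frac{2\IP\alpha x}{\IP\alpha{\alpha'}},\quad\varrho=\frac12\sum_{\alpha\in R_+}m_\alpha\alpha,\\
N_\alpha(x)=(q_\alpha^2X^{2\alpha};q_\alpha^2)_\infty,\qquad M_\alpha(x)=(q_\alpha^{m_\alpha+1}X^\alpha;q_\alpha)_\infty(-q_\alpha X^\alpha;q_\alpha)_\infty.
\end{gather*}
Let $\wh N$ and $\wh M$ be the products of $N_\alpha$ and $M_\alpha$ over $R_+$, and let $\wh c=X^{-\varrho}\wh N/\wh M$.

Let $A$ be the ring of $W$-invariant linear combinations of $X^\nu$, $\nu\in P$. Then $A'$ is spanned by the orbit sums $f_\pi=\sum_{\mu\in W\pi}Z^{-\mu}$ with dominant $\pi\in P'$. The Macdonald operators $\wh D_f=\sum_{\mu\in P'}a_\mu(x)T_\mu$ depend linearly on $f\in A'$ and have the following properties.
\begin{itemize}
\item[$(K_1)$] $\wh D_f(A)\subset A$. For $f=f_\pi$, all shifts $\mu$ lie in $-\pi+Q'_+$ and in the convex hull of $-W\pi$, and $a_{-\pi}(x)=\wh c(x)/\wh c(x-\pi)$.
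\item[$(K_2)$] Each $a_\mu$ is a polynomial in $X^{\alpha_i}$ and $t_\alpha^{\pm1/2}$ divided by a product of factors $1-q_\alpha^{2j}X^{2\alpha}$, where $\alpha\in R_+$, $j\in\Z$. For $\alpha\in R_+$, the numerator is divisible by $1-t_\alpha X^\alpha$ if $n_\alpha(\mu)\ge1$, and by $X^\alpha-t_\alpha q_\alpha$ if $n_\alpha(\mu)\le-2$.
\item[$(K_3)$] There is a unique formal series
$$\wh F(x,z)=q^{\IP{z-\varrho}x}\sum_{\nu\in Q_+}\wh F_\nu(z)X^\nu,\qquad\wh F_0=1,$$
with $\wh D_f\wh F=f(z)\wh F$ for all $f\in A'$. Each $\wh F_\nu$ is a polynomial in $t_\alpha^{\pm1/2}$ with coefficients rational in $Z$. For generic $m$ and dominant $\lambda\in P$, the series $\wh F(x,\varrho-\lambda)$ is a Macdonald polynomial, so it lies in $A$.
\item[$(K_4)$] For real $m$, the series $\wh\Psi(x,z)=\wh M(x)\wh N'(z)\sum_\nu\wh F_\nu(z)X^\nu$ defines an entire function of the $2n$ variables $X^{\alpha_i},Z^{\alpha_i'}$, and $\wh\Psi(x,z)=\wh\Psi'(z,x)$.
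\end{itemize}
Properties $(K_1)$ and $(K_2)$ come from Cherednik's construction of $\wh D_f$ \cite[Chapter 4]{Mac}. The two factors in $(K_2)$ correspond to walls separating the fundamental alcove from $-\mu$ (see also \cite{GKV}). For $(K_3)$, see \cite{LS}. Property $(K_4)$ restates Stokman's existence and self-duality theorems \cite[Section 1.3]{St}, whose variables are $(w_0x,-z)$, with $w_0$ the longest element of $W$. Since $\wh F_\nu$ is polynomial in $t_\alpha^{\pm1/2}$, it follows that $\wh N'\wh F_\nu$ is entire in the $Z^{\alpha'_i}$ for all complex $m$.

We also need Macdonald's quasi-minuscule operator. If $S$ is the set of short roots of $R'$ and $f=\sum_{\mu\in S}Z^\mu$, then
\begin{equation}\label{qm}
\wh D_f=f(\varrho)+\sum_{\mu\in S}\bigg(\prod_{\alpha\in R}\ \prod_{0\le j<n_\alpha(\mu)}t_\alpha^{-1/2}\frac{1-t_\alpha q_\alpha^jX^\alpha}{1-q_\alpha^jX^\alpha}\bigg)(T_\mu-1).
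\end{equation}

\section{Bispectrality of generalised Macdonald--Ruijsenaars operators}\label{s3}

Let $J\subsetneq\{1,\dots,n\}$, and let $R_J$ and $W_J$ be the corresponding parabolic subsystem and subgroup. Let $v\mapsto\bar v$ be the orthogonal projection onto $U=R_J^\perp$. Put
$$\rho=\bar\varrho,\qquad\rho'=\bar\varrho',\qquad x_0=\varrho'-\rho',\qquad z_0=\varrho-\rho.$$
Thus $n_{\alpha_j}(x_0)=m_{\alpha_j}$ for $j\in J$. Unless stated otherwise, we assume the following.
\begin{itemize}
\item[$(S_1)$] $q^{2\IP\alpha{x_0}},\,q^{2\IP{\alpha'}{z_0}}\notin q_\alpha^{2\Z}$ for all $\alpha\in R_J$.
\item[$(S_2)$] $\sum_{\alpha\in R_0}m_\alpha=\operatorname{rank}R_0$ for each irreducible component $R_0$ of $R_J$.
\end{itemize}
The functions $n_\alpha$, $\alpha\in R_0$, form a root system. If $n_\theta$ is its highest root, then $(S_2)$ is equivalent to
\begin{equation}\label{cox}
n_\theta(x_0)+m_\theta=1.
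\end{equation}
This is the condition on generalised Coxeter numbers from \cite[Section 3]{FS}. If $R_0$ is simply laced with Coxeter number $h$, it means that $m_\alpha=1/h$ on $R_0$. Then $(S_1)$ holds on $R_0$, because the heights of positive roots lie between $1$ and $h-1$.

From now on $x,z\in U_\C$. Let $\Lambda$ and $\Gamma$ be the projections of $P$ and $Q_+$. The monoid $\Gamma$ is free on $\bar\alpha_i$, $i\notin J$, and $|\nu|$ denotes the sum of the coordinates of $\nu\in\Gamma$. For $i\notin J$, put $X_i=X^{\bar\alpha_i}$ and $Z_i=Z^{\bar\alpha_i'}$. For $g\in A$ and $f\in A'$, put $\bar g(x)=g(x_0+x)$ and $\bar f(z)=f(z_0+z)$. Define
\begin{equation}\label{c}
N(x)=\prod_{\alpha\in R_+\setminus R_J}N_\alpha(x_0+x),\quad M(x)=\prod_{\alpha\in R_+\setminus R_J}M_\alpha(x_0+x),\quad\Theta=\frac NM,\quad c=X^{-\rho}\Theta.
\end{equation}
By $(K_2)$ and $(S_1)$, the operators
$$D_f=\sum_\mu a_\mu(x_0+x)T_{\bar\mu},\qquad f\in A',$$
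are well defined, and their coefficients are rational in the $X_i$ and regular at the origin. The operators $D'_g$, $g\in A$, act in $z$ and are defined in the same way using $z_0$. The next Lemma is a version of the restriction theorem of \cite{FS}.

\begin{lemma}\label{restr}
If $\phi$ is a $W_J$-invariant function on $V_\C$ and $a_\mu(x_0+x)\not\equiv0$, then $\phi(x_0+x+\mu)=\phi(x_0+x+\bar\mu)$. In particular, $D_f\bar g$ is entire for all $f\in A'$, $g\in A$. Moreover, if $\pi\in P'\cap U$ is dominant, then
\begin{equation}\label{lead}
D_{f_\pi}=\sum_{\nu\in\Gamma'}b_\nu(x)T_{\nu-\pi},\qquad b_0(x)=\frac{c(x)}{c(x-\pi)}.
\end{equation}
\end{lemma}
\begin{proof}
It suffices for the first claim to show that $x_0-\omega\in W_Jx_0$, where $\omega=\bar\mu-\mu$. We work in the span of one component $R_0$. The factors $1-t_{\alpha_j}X^{\alpha_j}$ and $X^\theta-t_\theta q_\theta$ vanish on $x_0+U_\C$, the latter by \eqref{cox}. Hence $(K_2)$ gives $n_{\alpha_j}(\omega)\ge0$ and $n_\theta(\omega)\le1$, so $\omega$ is zero or minuscule. Therefore some map $y\mapsto wy+\omega$ with $w\in W(R_0)$ preserves the fundamental alcove \cite[VI.2.3]{B}. This map permutes the affine functions $n_{\alpha_j}$, $1-n_\theta$ and respects their multiplicities. It fixes $x_0$, which is the only point where each of these functions equals its multiplicity. So $x_0-\omega=wx_0$.

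It follows that $D_f\bar g$ is the restriction of $\wh D_fg\in A$. Formula \eqref{lead} follows from $(K_1)$. Indeed, no shift is longer than $\pi$, so only $\mu=-\pi$ projects to $-\pi$, and the factors with $\alpha\in R_J$ cancel in $a_{-\pi}$.
\end{proof}

We now restrict the Harish-Chandra series in both sets of variables.

\begin{lemma}\label{formal}
Assume only $(S_1)$. The coefficients of the series
$$F(x,z)=\wh F(x_0+x,z_0+z)=q^{\IP{z-\rho}x}\sum_{\nu\in\Gamma}F_\nu(z)X^\nu$$
are given by finite sums, $F_0=1$, and $N'F_\nu$ is entire in the $Z_i$. The formal power series $\Psi=M(x)N'(z)\sum F_\nu(z)X^\nu$ in $X_i,Z_i$ satisfies $\Psi(x,z)=\Psi'(z,x)$. If $(S_2)$ also holds, then $D_fF=\bar f(z)F$ for all $f\in A'$.
\end{lemma}
\begin{proof}
By $(S_1)$, the factors of $\wh N'$ with $\alpha\in R_J$ are non-zero constants on $z_0+U_\C$. So $N'(z)\wh F_\nu(z_0+z)$ is entire in the $Z_i$. Put $\wh F_\nu=0$ for $\nu\notin Q_+$. We claim that
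\begin{equation}\label{WJ}
\wh F_{w\nu}(z_0+z)=\wh F_\nu(z_0+z),\qquad w\in W_J.
\end{equation}
For generic $m$, this holds by $(K_3)$ at $z=\rho-\lambda$ for all dominant $\lambda\in P\cap U$. These points are Zariski dense in the variables $Z_i$. So \eqref{WJ} holds for generic $m$, and by continuity whenever $(S_1)$ does.

Thus only those $\nu$ with $W_J\nu\subset Q_+$ contribute. The average of the orbit $W_J\nu$ is $\bar\nu$, so the height of such a $\nu$ is at most $|W_J|$ times the height of $\bar\nu$. This proves the finiteness and gives $F_0=1$.

Now let $m$ be real and positive. Expanding $\wh\Psi$ in the variables $X^{\alpha_i}$ with $i\notin J$, we get
$$\wh\Psi(x_0+x,z_0+z)=\Psi(x,z)\prod_{\alpha\in R_J\cap R_+}M_\alpha(x_0)N'_\alpha(z_0),$$
and the product is non-zero. By $(K_4)$, the series $\Psi(x,z)$ and $\Psi'(z,x)$ are proportional. Both have constant term $1$, so they are equal. Their coefficients are holomorphic in $m$ on the connected open set defined by $(S_1)$. Hence they are equal on all of this set.

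Finally, regard $\wh D_f\wh F=f\wh F$ at the point $z_0+z$ as an identity of series in $X^{\alpha_i}$, $i\notin J$. Their coefficients are rational in $X^{\alpha_j}$, $j\in J$, and regular at $x_0$, so we may substitute $x_0+x$. By \eqref{WJ}, the part of $\wh F$ with a fixed $\bar\nu$ is $W_J$-invariant. Under $(S_2)$, Lemma~\ref{restr} applies to each part and gives $D_fF=\bar fF$.
\end{proof}

Write $a_\mu(x_0+x)=\sum_{\eta\in\Gamma}a_{\mu,\eta}X^\eta$. The lowest term of the equation $D_fF=\bar fF$ says that $\sum_\mu a_{\mu,0}q^{\IP{\bar\mu}{z-\rho}}=\bar f(z)$. The other terms then give
\begin{equation}\label{rec}
\big(\bar f(z)-\bar f(z+\nu)\big)F_\nu(z)=\sum_\mu\sum_{\eta\ne0}a_{\mu,\eta}\,q^{\IP{\bar\mu}{z-\rho+\nu-\eta}}F_{\nu-\eta}(z).
\end{equation}

\begin{theorem}\label{duality}
The series $\Psi$ is an entire function of $X_i,Z_i$. The meromorphic function
$$\Phi(x,z)=q^{\IP xz}X^{-\rho}Z^{-\rho'}\frac{\Psi(x,z)}{M(x)M'(z)}$$
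has the expansions $c'(z)F(x,z)$ for small $X_i$ and $c(x)F'(z,x)$ for small $Z_i$. For all $f\in A'$ and $g\in A$, it satisfies
$$D_f\Phi=\bar f(z)\Phi,\qquad D'_g\Phi=\bar g(x)\Phi,\qquad\Phi(x,z)=\Phi'(z,x).$$
\end{theorem}
\begin{proof}
By Lemma~\ref{formal}, only the convergence needs a proof. Let $\pi_i\in P'$ be a positive multiple of the $i$th fundamental weight, $1\le i\le n$. Let $z$ range over a compact set $B$. Given $\nu\in\Gamma$, let $y$ be the dominant element of $W\re(z_0+z+\nu)$. Choose $i$ with $\IP{\alpha'_i}y$ maximal, and take $f=f_{\pi_i}$ in \eqref{rec}.

One term of the orbit sum $\bar f(z+\nu)$ has modulus $L=q^{-\IP{\pi_i}y}$, and the others have modulus at most $Lq^{\IP{\alpha'_i}y}$. Both $L$ and $\IP{\alpha'_i}y$ tend to infinity with $|\nu|$, uniformly on $B$. So $|\bar f(z)-\bar f(z+\nu)|\ge L/2$ for large $|\nu|$. By $(K_1)$, we also have $|q^{\IP\mu{z_0+z+\nu}}|\le L$ for every shift $\mu$. Hence, for all but finitely many $\nu$,
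$$|N'F_\nu|\le C\sum_{\eta\ne0}K^{|\eta|}|N'F_{\nu-\eta}|\quad\text{on }B,$$
where $C$ and $K$ do not depend on $B$. Choose $r>0$ with $C\sum_{\eta\ne0}(2rK)^{|\eta|}\le1$. By induction, $|N'F_\nu|\le C_B(2r)^{-|\nu|}$ on $B$.

Cauchy's inequalities on the torus $|X_i|=r$, $|Z_i|=s$ now bound the coefficient of $X^\nu Z^{\nu'}$ in $\Psi$ by $C_sr^{-|\nu|}s^{-|\nu'|}$, for every $s>0$. The same argument for $\Psi'=\Psi$ gives the bound $C_ss^{-|\nu|}r^{-|\nu'|}$, after adjusting $r$ and $C_s$. The geometric mean of the two bounds is $C_s(rs)^{-(|\nu|+|\nu'|)/2}$. Since $s$ is arbitrary, $\Psi$ is entire.
\end{proof}

\section{Quasi-invariance and Baker--Akhiezer functions}\label{s4}

The products $N'$ and $M'$ may have infinitely many common zeros. In this Section, we show that these cancellations carry over to $\Phi$. We work in the variable $z$. By Theorem~\ref{duality}, each statement has a counterpart in $x$.

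By a hyperplane we mean a set $H=\{z\colon\IP\gamma z=b\}$, where $b\in\C$ and $\gamma=\bar\alpha$ for some $\alpha\in R_+\setminus R_J$. All zeros of $N'M'$ lie on such hyperplanes. Let $\ord_H$ denote the order of vanishing along $H$ for generic $x$. Put
$$d_H=\ord_Hc',\qquad\nu_H=-\frac{2\re b}{\IP\gamma\gamma}\gamma,\qquad H^*=H+\nu_H.$$
We call $H$ \emph{resonant} if $\nu_H\in\Gamma\setminus\{0\}$. In that case $H^*$ is not resonant, since $\nu_{H^*}=-\nu_H$. Note that always $\ord_H\Phi\le d_H$, because $c'$ is the lowest coefficient of the expansion of $\Phi$ in the $X_i$.

\begin{lemma}\label{key}
If $H$ is not resonant, then $d_H\le0$ and $\ord_H\Phi=d_H$. If $H$ is resonant and $d_{H^*}=0$, then
$$\ord_H\big(\Phi(x,z)-\Phi(x,z+\nu_H)\big)\ge d_H,\qquad\ord_H\Phi=\min(d_H,0).$$
\end{lemma}
\begin{proof}
Choose $\pi\in P\cap U$ with $\IP\pi{\alpha_i}$ so large for all $i\notin J$ that $N'M'$ does not vanish identically on $H+\pi$. Let $g=\sum_{\mu\in W\pi}X^{-\mu}$. By the primed version of \eqref{lead},
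$$D'_g=\sum_{\nu\in\Gamma}b_\nu(z)T_{\nu-\pi},\qquad b_0(z+\pi)=\frac{c'(z+\pi)}{c'(z)}.$$
Take the equation $D_g'\Phi=\bar g\Phi$ at the point $z+\pi$, and apply $D_f$ to it in the variable $x$, where $f\in A'$. This gives the first of the identities
\begin{align}
\sum_\nu b_\nu(z+\pi)\bar f(z+\nu)\Phi(x,z+\nu)&=D_f\big[\bar g(x)\Phi(x,z+\pi)\big],\label{I}\\
\sum_\nu b_\nu(z+\pi)\bar f(z+\nu)&=(D'_g\bar f)(z+\pi).\label{II}
\end{align}
Let $p$ be a generic point of $H$ and put $z=p+\ep\gamma$. Both right-hand sides are regular at $\ep=0$, the first by the choice of $\pi$ and the second by Lemma~\ref{restr}.

Since $p$ is generic, the vectors $\re p+\nu$ and $\re p$ have the same length only if $\nu=0$ or $\nu=\nu_H$. For the other $\nu$ in the sums, the points $z_0+p+\nu$ and $z_0+p$ therefore lie in different $W$-orbits of the torus $\operatorname{Hom}(P',\C^\times)$. The ring $A'$ separates these orbits. So we can choose $f$ with $\bar f(p)\ne0$ and $\bar f(p+\nu)=0$ for all these $\nu$. After replacing $f$ by a high power, their terms in \eqref{I} and \eqref{II} are regular at $\ep=0$.

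We divide both identities by $c'(z+\pi)\bar f(z)$, which is regular and non-zero at $\ep=0$. As $\ep\to0$, we get
\begin{equation}\label{two}
\frac{\Phi(x,z)}{c'(z)}+e(\ep)\Phi(x,z+\nu_H)=O(1),\qquad\frac1{c'(z)}+e(\ep)=O(1),
\end{equation}
with the same meromorphic function $e$ in both relations. If $H$ is not resonant, then $e=0$, and the first claim follows.

Let $H$ be resonant with $d_{H^*}=0$. The first claim for $H^*$ gives $\ord_H\Phi(x,z+\nu_H)=0$. Eliminating $e$ from \eqref{two}, we find that $(\Phi(x,z)-\Phi(x,z+\nu_H))/c'(z)=O(1)$. Together with $\ord_H\Phi\le d_H$, this proves the rest.
\end{proof}

In particular, every $H$ with $d_H>0$ is resonant. We call a function $\phi(z)$ \emph{quasi-invariant} if
$$\ord_H\big(\phi(z)-\phi(z+\nu_H)\big)\ge d_H\quad\text{whenever }d_H>0.$$
Let $\C[\Lambda']$ be the span of $Z^\mu$, $\mu\in\Lambda'$, and let $\mathcal R'$ be its subring of quasi-invariants. We will use the following condition.
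\begin{itemize}
\item[$(S_3)$] For every resonant $H$, the function $c'$ has no pole along $H^*$.
\end{itemize}
By Lemma~\ref{key}, it implies that $d_{H^*}=0$ for all resonant $H$.

Call $\xi\in U$ generic if $\IP\xi\cdot$ is injective on $\Lambda'$. Setting $\deg_\xi Z^\mu=\IP\xi\mu$ defines a degree on $\C[\Lambda']$ and on its field of fractions.

\begin{lemma}\label{deg}
For generic $\xi$, we have $\deg_\xi F_\nu\le0$ for all $\nu\in\Gamma$.
\end{lemma}
\begin{proof}
We use induction on $|\nu|$. Given $\nu\ne0$, choose $\pi\in P'\cap U$ such that $\IP\pi\nu\ne0$ and $\IP\pi\alpha$ has the same sign as $\IP\xi\alpha$ for every root $\alpha$. The maximum of $\IP\xi\cdot$ on the convex hull of $W\pi$ is then attained only at $\pi$. Take $f=\sum_{\mu\in W\pi}Z^\mu$ in \eqref{rec}. The factor on the left has highest term $(1-q^{\IP\pi\nu})Z^\pi$. By $(K_1)$, the factors on the right have degree at most $\IP\xi\pi$.
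\end{proof}

The next Lemma adapts the Krichever-type argument of \cite{CV,Ch02} to infinite series. For a convex polytope $\Pi\subset U$, let $\mathcal M(\Pi)$ be the space of formal series
$$\phi=c'(z)q^{\IP{z-\rho}x}\sum_{\nu\in\Gamma}r_\nu(z)X^\nu$$
with three properties. First, $\phi$ is quasi-invariant, where orders are taken coefficientwise in $X$. Second, each $r_\nu$ is a fraction of elements of $\C[\Lambda']$ with poles only on hyperplanes with $d_H>0$. Third, $\deg_\xi r_\nu\le\max_{\mu\in\Pi}\IP\xi\mu$ for all generic $\xi$.

\begin{lemma}\label{span}
Assume $(S_3)$. Every $\phi\in\mathcal M(\Pi)$ has the form $\sum_{\mu\in\Pi\cap\Lambda'}b_\mu(x)\Phi(x+\mu,z)$, where the $b_\mu$ are formal power series in the $X_i$.
\end{lemma}
\begin{proof}
Let $r_\nu\ne0$ with $|\nu|$ minimal, and let $d_H>0$. The shift $z\mapsto z+\nu_H$ multiplies $q^{\IP zx}$ by $X^{\nu_H}$, so $\phi(z+\nu_H)$ has no term in $X^\nu$. Quasi-invariance then gives $\ord_H(c'r_\nu)\ge d_H$. Thus $r_\nu$ has no poles, and by the degree bound it is a combination of $Z^\mu$, $\mu\in\Pi\cap\Lambda'$.

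For such $\mu$, the series $X^\nu\Phi(x+\mu,z)$ lies in $\mathcal M(\Pi)$ by Lemmas~\ref{key} and \ref{deg}. Its lowest coefficient is a non-zero multiple of $Z^\mu$. Subtracting these series, we remove the terms of $\phi$ degree by degree.
\end{proof}

\begin{theorem}\label{rings}
Assume $(S_3)$. As a function of $z$, $\Phi$ is quasi-invariant and has the same polar divisor as $c'$. For $f\in\C[\Lambda']$, a difference operator $D$ in $x$ with meromorphic coefficients such that $D\Phi=f(z)\Phi$ exists if and only if $f\in\mathcal R'$. The operator $D$ is unique, and all these operators commute.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{key}. If $D$ exists, then $f\Phi=D\Phi$ is quasi-invariant. So for $d_H>0$, the function $(f(z)-f(z+\nu_H))\Phi(x,z+\nu_H)$ has order at least $d_H$ along $H$. Its second factor has order $0$, hence $f\in\mathcal R'$.

Conversely, let $f\in\mathcal R'$ have Newton polytope $\Pi$. Then $f\Phi\in\mathcal M(\Pi)$, and Lemma~\ref{span} gives $D$ with formal coefficients. For any finite set of shifts $\mu$ and as many generic points $z_k$, the determinant $\det\Phi(x+\mu,z_k)$ is non-zero, since its lowest coefficient is a non-zero multiple of $\det q^{\IP\mu{z_k}}$. By Cramer's rule, the coefficients of $D$ are meromorphic and unique. The commutator of two such operators annihilates $\Phi$, so it is zero.
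\end{proof}

\begin{definition}\label{defBA}
Suppose that $\Theta'$ is a polynomial in the $Z_i$, with Newton polytope $\mathcal N'$. A \emph{BA function in $z$} is a non-zero function which is quasi-invariant in $z$ and has the form
$$q^{\IP{x-\rho'}z}\sum_{\mu\in\mathcal N'\cap\Lambda'}p_\mu(x)Z^\mu$$
with meromorphic coefficients $p_\mu$.
\end{definition}

For $J=\emptyset$ this is Chalykh's definition \cite{Ch02}.

\begin{theorem}\label{BA}
The function $q^{-\IP{x-\rho'}z}\Phi$ is a polynomial in the $Z_i$ if and only if $\Theta'$ is. In that case, $(S_3)$ holds, $\Phi$ is a BA function in $z$, and any BA function in $z$ is $\Phi$ times a function of $x$.
\end{theorem}
\begin{proof}
The function in question has the expansion $X^{-\rho}\sum\Theta'F_\nu X^\nu$ with $F_0=1$, so the condition is necessary. Let $\Theta'$ be a polynomial. Then $c'$ has no poles, so $(S_3)$ holds. By Theorem~\ref{rings}, $\Phi$ is quasi-invariant and the rational functions $\Theta'F_\nu$ have no poles in $U_\C$. Hence they lie in $\C[\Lambda']$. By Lemma~\ref{deg}, their exponents lie in $\mathcal N'$. So $\Phi$ is a BA function.

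For uniqueness, put $p(z)=Z^{-\rho'}\sum p_\mu Z^\mu$. Quasi-invariance says that $p(z)-X^{\nu_H}p(z+\nu_H)$ has order at least $d_H$ along each $H$ with $d_H>0$. This is a linear system for the $p_\mu$ whose coefficients are polynomials in the $X_i$. When all $X_i=0$, it says that $\Theta'$ divides $\sum p_\mu Z^\mu$. Comparing Newton polytopes shows that the quotient is constant. The solution space is thus one-dimensional at the origin, and at most one-dimensional for generic $x$.
\end{proof}

\section{Construction of the wave function for $AG_2$}\label{s5}

Let $U$ be the plane of $AG_2$, and let $\beta_1,\beta_2,\beta_3\in G_s$ have sum zero. In a plane orthogonal to $U$, take $v_1,v_2,v_3$ with sum zero and $\IP{v_j}{v_j}=4$. The vectors
$$\beta_i-\beta_k,\quad\pm(\beta_i+v_j)\qquad\text{and}\qquad v_i-v_k,\quad\pm(2\beta_i-v_j)\qquad(i\ne k)$$
are the short and the long roots of a system $R$ of type $F_4$. Give them the multiplicities $m\in\C$ and $1/3$, respectively. Let $R_+$ consist of $v_i-v_k$, $i<k$, and of the roots projecting to $AG_{2,+}$. Take $R_J=\{v_i-v_k\}$, which has type $A_2$. Then $(S_1)$ and $(S_2)$ hold for every $m$. The projection of $R\setminus R_J$ is $AG_2$, and the multiplicities add up to $m$, $3m$ and $1$.

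There are two choices of $R'$. In \emph{Case I}, we put $\alpha'=3\alpha^\vee$, which fixes the short roots and halves the long ones. In \emph{Case II}, we put $\alpha'=\alpha$. In both cases $\Lambda=\Lambda'$ is the root lattice of $G_2$, and $\IP{v_j}{z_0}=2,0,-2$ for $j=1,2,3$. We have $x_0=z_0/2$ in Case I and $x_0=z_0$ in Case II.

Let
$$\Theta_0(X)=\prod_{\alpha\in G_{l,+}}\frac{(q^3X^\alpha;q^3)_\infty}{(q^{3m+3}X^\alpha;q^3)_\infty}\prod_{\beta\in G_{s,+}}\frac{(qX^\beta;q)_\infty}{(q^{3m+1}X^\beta;q)_\infty}.$$

\begin{lemma}\label{cAG}
In Case I,
$$\Theta=\Theta_0(X)\prod_{\beta\in G_{s,+}}(1-q^{3m+1}X^\beta)(1+qX^\beta),\qquad\Theta'=\Theta_0(Z)\prod_{\beta\in G_{s,+}}(1-q^{3m+2}Z^\beta).$$
In Case II, $\Theta=\Theta_0(X)\prod_{\beta\in G_{s,+}}(1-q^{3m+2}X^\beta)(1+q^2X^\beta)$, and $\Theta'$ is the same function of $Z$.
\end{lemma}
\begin{proof}
Each $\alpha\in G_l$ has one preimage in $R$. For the three preimages of $\beta\in G_s$, we use
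$$\prod_{j=0,\pm1}(q^{3+j}w;q^3)_\infty=(q^2w;q)_\infty,\qquad\prod_{j=0,\pm2}(q^{3+j}w;q^3)_\infty=\frac{(qw;q)_\infty}{1-q^2w}.$$
The product over the three preimages of $2\beta$ telescopes. In Case I, it equals $1-q^2X^{2\beta}$ for $\Theta$ and $1-q^2Z^\beta$ for $\Theta'$. In Case II, it equals $1-q^4X^{2\beta}$.
\end{proof}

We now write down the simplest operators. Put $[u]=q^{u/2}-q^{-u/2}$, $\{u\}=q^{u/2}+q^{-u/2}$, and
\begin{gather*}
\ell_3(u)=\frac{[u-3m]}{[u]},\qquad\ell_6(u)=\ell_3(u)\ell_3(u+3),\qquad h_1(u)=\frac{[u-3m-2][u-3m][u+3m+2]}{[u-1][u][u+2]},\\
h_2(u)=\frac{[u-3m-2][u-3m+1]}{[u][u+1]},\qquad h_3(u)=\frac{[u-3m-2][u-3m][u-3m+2]}{[u][u+1][u+2]}.
\end{gather*}
In Case II, we multiply $h_k(u)$ by $\{u-2\}/\{u-2+k\}$. For $\tau\in G_l$, let $\kappa_\tau=1$. For $\tau\in G_s$, let $\kappa_\tau=[3]/[1]$ in Case I and $\kappa_\tau=[6]/[2]$ in Case II. Define
\begin{equation}\label{D}
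\mathcal D=\sum_{\tau\in G_2}\kappa_\tau\prod_{\substack{\gamma\in G_l\\ \IP\gamma\tau>0}}\ell_{\IP\gamma\tau}(\IP\gamma z)\prod_{\substack{\gamma\in G_s\\ \IP\gamma\tau>0}}h_{\IP\gamma\tau}(\IP\gamma z)\,(T_\tau-1)
\end{equation}
and $E(x)=\sum_{\tau\in G_2}\kappa_\tau(X^\tau-q^{\IP\tau{\rho'}})$. In Case II, let $\mathcal H$ be the operator \eqref{D} acting in $x$, and let $E'=E$. In Case I, let
\begin{gather*}
\mathcal H=\sum_{\tau\in G_s}\prod_{\substack{\gamma\in G_l\\ \IP\gamma\tau>0}}\ell_3(\IP\gamma x)\prod_{\substack{\gamma\in G_s\\ \IP\gamma\tau>0}}g_{\IP\gamma\tau}(\IP\gamma x)\,(T_\tau-1),\qquad E'(z)=\sum_{\tau\in G_s}(Z^\tau-q^{\IP\tau\rho}),\\
g_1(u)=\frac{[u-3m-1][2u-2]}{[u-1][2u]},\qquad g_2(u)=\frac{[u-3m-1][u-3m][2u-2]}{[u-1][u][2u+2]}.
\end{gather*}

\begin{lemma}\label{ops}
We have $\mathcal H\Phi=E'(z)\Phi$ and $\mathcal D\Phi=E(x)\Phi$.
\end{lemma}
\begin{proof}
We restrict the operator \eqref{qm} and its primed version, and apply Theorem~\ref{duality}. Consider Case I. By $(K_2)$, only shifts which are antidominant for $R_J$ survive. For $\mathcal D$, these are $\beta_i-\beta_k$, $\beta_i+v_3$ and $-\beta_i-v_1$. For $\mathcal H$, those with non-zero projection are $\beta_i-v_1/2$ and $-\beta_i+v_3/2$.

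Each factor in \eqref{qm} has the form $[w-3m]/[w]$ or $[w-1]/[w]$, according as the multiplicity of the root is $m$ or $1/3$. Let $\tau$ be the projected shift. The roots in $G_l$ give the factors $\ell_3,\ell_6$. The roots in $R_J$ give $[3]/[1]$ if $\tau$ is short and $1$ if $\tau$ is long. Now let $\gamma\in G_s$ with $k=\IP\gamma\tau>0$, and let $u$ be $\IP\gamma z$ for $\mathcal D$ and $\IP\gamma x$ for $\mathcal H$. The roots whose projections are non-zero multiples of $\gamma$ give the following values of $w$.
$$\begin{array}{c|c|l|l}
&k&\text{multiplicity }m&\text{multiplicity }1/3\\\hline
\mathcal D&1&u-2,\ u,\ -u-2&u-1\\
&2&u-2,\ u+1&u-1,\ u\\
&3&u-2,\ u,\ u+2&u-1,\ u,\ u+1\\\hline
\mathcal H&1&u-1&2u-1,\ 2u\\
&2&u-1,\ u&2u-1,\ 2u,\ 2u+1,\ 2u+2
\end{array}$$
The products along the rows are $h_1,h_2,h_3,g_1,g_2$. After subtracting the constant in \eqref{qm}, the restricted eigenvalues are $E(x)$ and $E'(z)[3]/[1]$. The common factor $[3]/[1]$ cancels in the equation for $\mathcal H$.

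In Case II, the computation for $\mathcal D$ is the same, with $[2w-2]/[2w]$ in place of $[w-1]/[w]$. The equation for $\mathcal H$ follows by symmetry.
\end{proof}

For $m\in\Z_{\ge0}$, Lemma~\ref{cAG} gives
\begin{equation}\label{fin}
\Theta'=\prod_{\gamma\in G_{2,+}}\ \prod_{(\zeta,s)\in A'_\gamma}(1-\zeta q^{s\IP\gamma\gamma/2}Z^\gamma),
\end{equation}
and a similar formula for $\Theta$ with sets $A_\gamma$. Both $A_\gamma$ and $A'_\gamma$ contain the pairs $(1,s)$, $1\le s\le m_\gamma$. For long $\gamma$ there are no others. For short $\gamma$ the remaining pairs are as follows.
$$\begin{array}{l|l|l}
&A_\gamma&A'_\gamma\\\hline
\text{Case I}&(1,3m+1),\ (-1,1)&(1,3m+2)\\
\text{Case II}&(1,3m+2),\ (-1,2)&(1,3m+2),\ (-1,2)
\end{array}$$
All zeros in \eqref{fin} are simple and have $\nu_H=s\gamma$. So quasi-invariance in $z$ takes the form
\begin{equation}\label{qcond}
\phi(z+\tfrac s2\gamma)=\phi(z-\tfrac s2\gamma)\quad\text{at }q^{\IP\gamma z}=\zeta,\qquad(\zeta,s)\in A'_\gamma,
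\end{equation}
and quasi-invariance in $x$ is the same condition with $A_\gamma$. We can now state our main result.

\begin{theorem}\label{main}
Let $0<q<1$ and $m\in\C$. The following holds in each of Cases I and II.
\begin{enumerate}
\item The function $\Phi$ is non-zero and meromorphic on $\C^2\times\C^2$, and it satisfies
$$\mathcal H\Phi=E'(z)\Phi,\qquad\mathcal D\Phi=E(x)\Phi.$$
In Case II, $\Phi(x,z)=\Phi(z,x)$.
\item If $\re m\ge0$, then $\Phi$ has the same polar divisor as $\Theta(x)\Theta'(z)$. An element of $\C[\Lambda]$ in either variable is the eigenvalue on $\Phi$ of a difference operator in the other variable if and only if it is quasi-invariant.
\item The expansions of $\Phi$ in $X_i$ and in $Z_i$ terminate if and only if $q^{3m}\in\{1,q^3,q^6,\dots\}$. In that case, $\Phi$ is a BA function both in $x$ and in $z$.
\item For $m\in\Z_{\ge0}$,
\begin{equation}\label{rod}
\Phi(x,z)=c(x)\prod_{\substack{\mu\in\mathcal N'\cap\Lambda\\ \mu\ne0}}\frac{\mathcal D-E(x+\mu)}{E(x)-E(x+\mu)}\,\big[q^{\IP xz}Q(z)\big],
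\end{equation}
where $Q(z)=c'(z)\prod_{\gamma\in G_{2,+}}\prod_{(\zeta,s)\in A'_\gamma}(1-\zeta q^{-s\IP\gamma\gamma/2}Z^\gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 follows from Theorem~\ref{duality} and Lemma~\ref{ops}.

If $\re m\ge0$, then by Lemma~\ref{cAG} every polar hyperplane of $c'$ has $\re\IP\gamma z<0$ for its positive normal $\gamma$. On the other hand, $\re\IP\gamma z>0$ on $H^*$ for resonant $H$. So $(S_3)$ holds, and similarly for $c$. Part 2 is now Theorem~\ref{rings}.

The factors of $\Theta_0$ with long roots are polynomials exactly when $q^{3m}\in\{1,q^3,\dots\}$, and then $\Theta$ and $\Theta'$ are polynomials. So Theorem~\ref{BA} gives part 3.

For part 4, the function $\phi=q^{\IP{z-\rho}x}Q(z)$ lies in $\mathcal M(\mathcal N')$, since both sides of \eqref{qcond} vanish for it. By Lemma~\ref{span}, $\phi=\sum_{\mu\in\mathcal N'\cap\Lambda}b_\mu(x)\Phi(x+\mu,z)$. The lowest terms in $Z$ give $b_0(x)c(x)=X^{-\rho}$. The product of operators in \eqref{rod} annihilates the terms with $\mu\ne0$ and fixes the term with $\mu=0$.
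\end{proof}

Formula \eqref{rod} has the same form as Chalykh's formula for root systems \cite{Ch02}.

\section{Relation with the $AG_2$ Calogero--Moser--Sutherland system}\label{s6}

Let $q=e^\ep$ and $x=y/\ep$, so that $X^\gamma=e^{\IP\gamma y}$ and $q^{\IP xz}=e^{\IP yz}$.

\begin{proposition}\label{limit}
Let $m\in\N$. Put $C=2^{-12m}$ in Case I and $C=2^{-12m-3}$ in Case II. Then the limit
$$\psi(z,y)=\lim_{\ep\to0^-}C\,\Phi(y/\ep,z)\prod_{\gamma\in AG_{2,+}}\Big(2\ep\sinh\frac{\IP\gamma y}2\Big)^{-m_\gamma}$$
exists and is the BA function of \cite{FV22}. The equation $\mathcal D\Phi=E\Phi$ tends to the eigenvalue equation for the operator $\mathcal D_1$ of \cite{FV22}.
\end{proposition}
\begin{proof}
Up to a constant depending only on the length of $\tau$, the coefficient of $T_\tau-1$ in $\mathcal H$ is
$$1-\frac\ep2\sum_{\gamma\in AG_{2,+}}m_\gamma\IP\gamma\tau\coth\frac{\IP\gamma y}2+O(\ep^2).$$
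Also, $T_\tau$ shifts $y$ by $\ep\tau$. Summing over the orbits of $\tau$ and dividing by $\ep^2$, we see that the equation $\mathcal HF=E'F$ tends, coefficientwise in $X$, to the gauge-transformed CMS equation
$$\Big(\Delta-\sum_{\gamma\in AG_{2,+}}m_\gamma\coth\frac{\IP\gamma y}2\,\partial_\gamma\Big)F^0=\big(\IP zz-\IP\rho\rho\big)F^0.$$
Hence each $F_\nu$ converges, locally uniformly outside finitely many affine lines, to the rational function $F_\nu^0$ defined by $F_0^0=1$ and
\begin{equation}\label{rec0}
\IP\nu{\nu+2z}F^0_\nu=-2\sum_{\gamma\in AG_{2,+}}\sum_{k\ge1}m_\gamma\IP\gamma{z-\rho+\nu-k\gamma}F^0_{\nu-k\gamma}.
\end{equation}
The part of \eqref{rec0} which is linear in $z$ is the recursion for the coefficients of $\prod_{\gamma\in AG_{2,+}}(1-X^\gamma)^{m_\gamma}$. So the $F^0_\nu$ tend to these coefficients as $z\to\infty$ along a generic ray.

By \eqref{fin}, $C(-\ep)^{-12m-3}c'(z)$ tends to a polynomial with highest term $\prod_{\gamma\in AG_{2,+}}\IP{\gamma/2}z^{m_\gamma}$. By Theorem~\ref{main}, the functions $c'F_\nu$ are entire, and they vanish for $\nu$ outside a finite set independent of $q$. By the maximum principle, $C(-\ep)^{-12m-3}c'F_\nu$ converges on all of $\C^2$. The limit is entire and rational, hence a polynomial.

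Finally, $(-\ep)^{12m+3}X^{-\rho}\prod(1-X^\gamma)^{m_\gamma}=\prod\big(2\ep\sinh\frac{\IP\gamma y}2\big)^{m_\gamma}$. Therefore $\psi$ exists and has the required highest term. The conditions \eqref{qcond} with $\zeta=1$ give \eqref{FVcond}. The limit of \eqref{D} is obtained by replacing $[u]$ with $u$ and $\{u\}$ with $2$, and this is the operator $\mathcal D_1$.
\end{proof}

\section{Koornwinder operators and the configuration $BC(l,1)$}\label{s7}

Let $R=R'=\{\pm e_i,\pm e_i\pm e_j\}$ be of type $B_n$, and replace $P$ and $P'$ by $\Z^n$. The long roots have multiplicity $m$. To the short roots we attach four parameters $k_1,\dots,k_4$. The dual parameters are $k'_1=\frac12(k_1+k_2+k_3+k_4)$ and $k'_r=k_1+k_r-k_1'$ for $r=2,3,4$. Put
\begin{gather*}
(a_1,a_2,a_3,a_4)=(q^{-k_1},-q^{-k_2},q^{1/2-k_3},-q^{1/2-k_4}),\\
M_{e_i}=\prod_{r=1}^4(qX^{e_i}/a_r;q)_\infty,\qquad\varrho=\sum_{i=1}^n\big(k'_1+(n-i)m\big)e_i.
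\end{gather*}
With these changes, $(K_1)$--$(K_4)$ hold for the Koornwinder operators \cite{Mac,St}. The coefficients now also depend polynomially on $q^{\pm k_r/2}$, and the divisibility in $(K_2)$ refers to long roots. Suppose that $R_J$ has no short roots. Then Sections~\ref{s3} and \ref{s4} use nothing else, so Theorems~\ref{duality}, \ref{rings} and \ref{BA} remain valid.

\begin{proposition}
Let $h\ge3$ be odd, $n=lh+1$, $m=1/h$ and $k'_1,\dots,k'_4\in\Z_{\ge0}$. Let $R_J=(A_{h-1})^l$ be given by $l$ consecutive blocks of $h$ coordinates, starting from the first. Then the bispectral function $\Phi$ is a BA function in $z$.
\end{proposition}
\begin{proof}
Put $p=q^{1/h}$. On $z_0+U_\C$, the variables $Z^{e_j}$ in the $i$th block equal $u_ip^s$, $|s|\le(h-1)/2$, and we write $v=Z^{e_n}$. The product \eqref{c} telescopes to
\begin{multline*}
\Theta'=\prod_{i<j,\,\pm}(pu_iu_j^{\pm1};p)_h\prod_{i,\,\pm}\big(1-p^{(h+1)/2}u_iv^{\pm1}\big)\\
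\times\frac{(qv^2;q)_\infty}{\prod_r(qv/a'_r;q)_\infty}\prod_i\frac{(pu_i^2;p)_\infty}{\prod_r(p^{(h+1)/2}u_i/a'_r;p)_\infty}.
\end{multline*}
We have $(pu^2;p)_\infty=\prod_\pm(\pm pu;p)_\infty(\pm p^{1/2}u;p)_\infty$, and similarly for $(qv^2;q)_\infty$. Since $h$ is odd and $k'_r\in\Z_{\ge0}$, each product in a denominator is a tail of the corresponding one of these four products. So $\Theta'$ is a polynomial, and Theorem~\ref{BA} applies.
\end{proof}

The restricted operators here are deformed Koornwinder operators from \cite{FS}. They are relativistic versions of the $BC(l,1)$ system studied in \cite{MRV}, with deformation parameter $h$.

\end{document}
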